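\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Pm}[1]{\Phi_{\max}^{(#1)}}

\begin{document}

\title[Self-similar flows in a sector]{A short proof of the existence theorem for self-similar Navier--Stokes flows in a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bang, Gui, Liu, Wang and Xie described the fluxes for which the steady Navier--Stokes system in a plane sector has a self-similar no-slip solution with given numbers of outflow and inflow regions. We give a short proof of their theorem. All flows with an inflow region are treated by one argument, in which the flux is held fixed and the angle varies. No property of elliptic functions is used. The method also recovers their uniqueness and non-uniqueness results, and it shows that their restriction on the angle for flows of type $(2,1)$ can be relaxed but not removed.
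\end{abstract}

\maketitle

\section{Introduction and Main Results}

We consider the steady Navier--Stokes system with the no-slip boundary condition,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\quad \operatorname{div}\Bu=0 &&\text{in }K,\\
&\Bu=0 &&\text{on }\partial K\setminus\{0\},
\end{aligned}
\right.
\end{equation}
where $K=\{(r,\theta): r>0,\ |\theta|<\alpha\}$ is a sector of half angle $\alpha\in(0,\pi)$. We write $\Bu=u^r\Be_r+u^\theta\Be_\theta$ in polar coordinates. The flux
\[
\Phi=\int_{-\alpha}^{\alpha}r\,u^r(r,\theta)\,d\theta
\]
does not depend on $r$. A solution is \emph{self-similar} (SS) if $\Bu$ and $p$ are homogeneous of degrees $-1$ and $-2$.

The study of SS solutions goes back to Jeffery \cite{Jeffery} and Hamel \cite{Hamel}. For their classification in $\mathbb R^2\setminus\{0\}$, see \cite{Sverak,GW}. In a sector, Rosenhead \cite{Rosenhead} and Fraenkel \cite{Fraenkel} expressed them by elliptic functions and explored the range of angles and fluxes, partly by numerical computation. Existence under a smallness condition on the flux is proved in \cite{GPS,Kobayashi,GW2,LiPan}. Bang, Gui, Liu, Wang and Xie \cite{BGLWX} treated fluxes of arbitrary size, using the following notion.

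\begin{definition}
A non-trivial SS solution is \emph{of type $(m_+,m_-)$} if, for $f(\theta)=ru^r$, the sets $\{f>0\}$ and $\{f<0\}$ have $m_+$ and $m_-$ components, respectively. Solutions of types $(1,0)$ and $(0,1)$ are called \emph{pure outflows} and \emph{pure inflows}. We denote by $\Pm{m_+,m_-}(\alpha)$ the supremum of the fluxes of the SS solutions of type $(m_+,m_-)$ in $K$.
\end{definition}

By definition, no solution of a given type has a flux above this supremum. The main theorem of \cite{BGLWX} says that the supremum is finite and that there are no gaps below it.

\begin{theorem}[{\cite[Theorem 1.2]{BGLWX}}]\label{main}
Let $0<\alpha<\pi$.
\begin{enumerate}
\item Every SS solution of \eqref{NS} has $u^\theta\equiv0$.
\item If $\alpha\ge\frac\pi2$, there is no SS solution of type $(1,0)$. If $\alpha<\frac\pi2$, then $0<\Pm{1,0}(\alpha)<\infty$, and an SS solution of type $(1,0)$ exists for every flux $\Phi\in(0,\Pm{1,0}(\alpha))$.
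\item Let $|m_+-m_-|\le1$ and $(m_+,m_-)\ne(0,0),(1,0),(2,1)$. Then $\Pm{m_+,m_-}(\alpha)\in\mathbb R$, and an SS solution of type $(m_+,m_-)$ exists for every flux $\Phi<\Pm{m_+,m_-}(\alpha)$.
\item If $\alpha\le\frac\pi2$, the conclusion of Part (3) also holds for the type $(2,1)$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The proof in \cite{BGLWX}, which is the only earlier one we know, fixes the angle and follows its level set in the space of profiles. This set changes its shape with the type, and it can fold. Accordingly, the types $(0,1)$, $(m,m)$, $(m,m+1)$ and $(m+1,m)$ are studied separately there, by means of complete and incomplete elliptic integrals.

Our method also gives the second theorem of \cite{BGLWX}, which we restate in terms of a single function $\Lambda$.

\begin{theorem}[{\cite[Theorem 1.3]{BGLWX}}]\label{second}
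There is a strictly decreasing function $\Lambda$ with $\Lambda(\frac\pi2)=0$ such that the following statements hold for $0<\alpha<\pi$ and $m\ge1$.
\begin{enumerate}
\item $\Pm{1,0}(\alpha)=\Lambda(\alpha)$ if $\alpha<\frac\pi2$, $\Pm{0,1}(\alpha)=\min\{\Lambda(\alpha),0\}$, and $\Pm{m,m}(\alpha)=m\Lambda(\frac\alpha m)$. Moreover, $\Lambda(\alpha)\sim3\pi/\alpha$ as $\alpha\to0$, and $\Lambda(\alpha)\sim8(\frac\pi2-\alpha)$ as $\alpha\to\frac\pi2$.
\item For given $\alpha$ and $\Phi$, there is at most one SS solution of type $(1,0)$, at most one of type $(0,1)$, and, up to the reflection $\theta\mapsto-\theta$, at most one of type $(m,m)$.
\item At the angle $\alpha$,
\[
\Pm{m,m}<\Pm{m,m+1}\le\tfrac{m}{m+1}\Pm{m+1,m+1}<\Pm{m+1,m+1}\le\Pm{m+1,m}.
\]
\item If $\alpha\le\frac{m\pi}2$ and $\Pm{m,m}(\alpha)<\Phi<\Pm{m,m+1}(\alpha)$, there are at least two SS solutions of type $(m,m+1)$ with flux $\Phi$.
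\end{enumerate}
\end{theorem}

In \cite[Remark 1.3]{BGLWX}, Part (4) of Theorem \ref{main} is extended up to an implicitly defined angle, which is found numerically to be at least $2.232$. Larger angles are left open. We show that some restriction is necessary.

\begin{theorem}\label{third}
For the type $(2,1)$, the conclusion of Theorem \ref{main}(3) is true if $\alpha\le2.31$ and false if $3\le\alpha<\pi$.
\end{theorem}

The main idea is to follow the level sets of the flux instead of those of the angle. We describe a profile by its amplitude $a$ and by a number $c$ that locates its zero level. For every type with an inflow region, the flux is decreasing in $c$ and the angle is convex in $a$, and both facts are visible in the integrands. The first fact makes each level set of the flux a graph, along which the angle tends to zero. It is therefore enough to produce the desired flux in some \emph{wider} sector. The second fact shows that this can be done.

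\begin{remark}
The reduction in Section \ref{sec:ode} is classical, and the substitution in Section \ref{sec:in} is Legendre's. Section \ref{sec:out} is the argument of \cite[Section 3]{BGLWX}, shortened by using throughout a parameter that appears in their uniqueness proof. Convexity of the angle, in a different variable, is used in \cite[Section 6.2]{BGLWX} for the types $(m+1,m)$. We use none of the results of \cite{BGLWX}, and we do not treat their application to aperture domains.
\end{remark}

The proof of Theorem \ref{main} is contained in Sections \ref{sec:ode}--\ref{sec:in}, which deal with the reduction to an ODE, with pure outflows, and with all other types. Theorems \ref{second} and \ref{third} are proved in Sections \ref{sec:max} and \ref{sec:21}.

\section{Reduction to an ODE problem}\label{sec:ode}

An SS solution has the form $\Bu=r^{-1}(f(\theta)\Be_r+g(\theta)\Be_\theta)$, $p=r^{-2}P(\theta)$. The divergence equation reads $g'=0$, so $g\equiv0$ by the boundary condition. This proves Part (1) of Theorem \ref{main}. The momentum equations then read $P'=2f'$ and $f''+f^2+2P=0$. Hence SS solutions with flux $\Phi$ correspond to solutions of
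\begin{equation}\label{ode}
f''+f^2+4f=b,\qquad f(\pm\alpha)=0,\qquad\int_{-\alpha}^\alpha f\,d\theta=\Phi,
\end{equation}
where $b$ is a free constant. Such a solution satisfies $f'^2=Q(f)$ and $f''=\frac12Q'(f)$, with
\begin{equation}\label{Q}
Q(y)=-\tfrac23y^3-4y^2+2by+Q(0),\qquad Q(0)\ge0.
\end{equation}

Let $f\not\equiv0$. We call the restriction of $f$ to a component of $\{f\ne0\}$ an \emph{arch}. Uniqueness for the initial value problem shows that the zeros of $f$ are isolated, that $f''\ne0$ at each critical point, and that $f$ is even about each critical point. An arch has only one critical point, since otherwise $f$ would be periodic without zeros. So an arch runs monotonically from $0$ to a simple root $e$ of $Q$ and symmetrically back, and $Q>0$ strictly between $0$ and $e$. Its width and its flux are
\begin{equation}\label{arch}
2\int\frac{dy}{\sqrt{Q(y)}}\qquad\text{and}\qquad2\int\frac{y\,dy}{\sqrt{Q(y)}},
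\end{equation}
with both integrals taken over the interval between $0$ and $e$.

Conversely, let $Q$ be a cubic of the form \eqref{Q}, and let $e$ be such a root for which the width in \eqref{arch} is finite. Then the solution of $f''=\frac12Q'(f)$, $f(0)=e$, $f'(0)=0$ describes this arch.

\section{Pure outflow: type $(1,0)$}\label{sec:out}

In this section we prove Part (2) of Theorem \ref{main}. Suppose that $f$ consists of one arch, with extreme value $6s\ne0$. The cubics \eqref{Q} that vanish at $6s$ are given by
\[
Q(6st)=144s^2(1-t)R(t),\qquad R(t)=k+t+st(1+t),\qquad k\ge0.
\]
By \eqref{arch}, the half angle and the flux are
\begin{equation}\label{T0}
T_0(s,k)=\frac12\int_0^1\frac{dt}{\sqrt{(1-t)R(t)}},\qquad
F_0(s,k)=6s\int_0^1\frac{t\,dt}{\sqrt{(1-t)R(t)}}.
\end{equation}
Pure outflows correspond exactly to the pairs with $s>0$ and $k\ge0$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
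On $[0,\infty)^2$ the function $T_0$ is continuous and strictly decreasing in each variable. It tends to $0$ when either variable tends to infinity, and $T_0(0,0)=\frac\pi2$. Hence there is no pure outflow if $\alpha\ge\frac\pi2$.

If $\alpha<\frac\pi2$, define $s_*>0$ by $T_0(s_*,0)=\alpha$. For $s>0$, the equation $T_0(s,k)=\alpha$ has a solution $k=k(s)\ge0$ exactly when $s\le s_*$. By strict monotonicity, $k(s)$ is unique and continuous. The set of fluxes is thus the image of $(0,s_*]$ under the continuous function $F_0(s,k(s))$. Since $0<F_0(s,k(s))\le12\alpha s$, it is a bounded interval of positive numbers with infimum $0$.
\end{proof}

\section{Flows with an inflow region: all other types}\label{sec:in}

Fix a type with $m_-\ge1$ and $|m_+-m_-|\le1$. Let $S$ be the set of fluxes of the SS solutions of this type in the sector of half angle $\alpha$. The main statement of this section is the following.

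\begin{pro}\label{prop}
The set $S$ is non-empty and bounded above. If
\begin{equation}\label{H}
m_+\le m_-\qquad\text{or}\qquad\alpha\le\frac{m_-\pi}{2},
\end{equation}
then $S$ contains every $\Phi<\sup S$.
\end{pro}

Condition \eqref{H} holds for every $\alpha<\pi$ unless the type is $(2,1)$, and for that type it reads $\alpha\le\frac\pi2$. So Proposition \ref{prop} gives Parts (3) and (4) of Theorem \ref{main}.

We work on the parameter set
\[
\Omega=\{(a,c):\ a\ge0,\ -1\le c\le1,\ a(1+3c)<1\},
\]
and we denote by $\Sigma$ the part of $\partial\Omega$ where $a(1+3c)=1$. For $(a,c)\in\Omega$ and $0\le\phi\le\pi$, put
\[
D=1+a(\cos\phi-3c)>0,\qquad
\mu=\begin{cases}m_+&\text{if }\cos\phi>c,\\ m_-&\text{if }\cos\phi\le c.\end{cases}
\]
Define two continuous functions on $\Omega$ by
\begin{equation}\label{TF}
T(a,c)=\frac12\int_0^\pi\frac{\mu\,d\phi}{\sqrt D},\qquad
F(a,c)=6a\int_0^\pi\frac{\mu\,(\cos\phi-c)}{\sqrt D}\,d\phi.
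\end{equation}

\begin{lemma}\label{param}
If $\Phi\in S$, then $T=\alpha$ and $F=\Phi$ at a point of $\Omega$ with $a>0$ and $c>-1$. Conversely, if $T=\alpha$ and $F=\Phi$ at a point of $\Omega$ with $a>0$ and $|c|<1$, then $\Phi\in S$.
\end{lemma}

\begin{proof}
The minimum $e_2<0$ of a negative arch is a simple root of $Q$, with $Q>0$ on $(e_2,0)$. As $Q(\pm\infty)=\mp\infty$, the three roots satisfy $e_3<e_2<0\le e_1$. Their sum is $-6$, so we can write
\[
e_1=6a(1-c),\qquad e_2=-6a(1+c),\qquad e_3=12ac-6,
\]
with $a>0$ and $-1<c\le1$. The inequality $e_3<e_2$ says that $a(1+3c)<1$. The substitution $y=6a(\cos\phi-c)$ gives
\[
Q(y)=144a^2D\sin^2\phi,\qquad\frac{|dy|}{\sqrt{Q(y)}}=\frac{d\phi}{2\sqrt D}.
\]
All positive arches end at $e_1$ and all negative ones at $e_2$. Summing \eqref{arch} over the arches, we get $\alpha=T$ and $\Phi=F$.

Conversely, a point of $\Omega$ with $a>0$ and $|c|<1$ defines a cubic \eqref{Q} with roots $e_3<e_2<0<e_1$. The corresponding solution oscillates between $e_2$ and $e_1$, and its arches alternate in sign. Take consecutive arches, $m_+$ of them positive and $m_-$ negative, and translate them to $(-\alpha,\alpha)$.
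\end{proof}

The next lemma contains all the estimates we need. Let $M=\max\{m_+,m_-\}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For fixed $a>0$, $F$ is strictly decreasing in $c$.
\item For fixed $c>-1$, $T$ is strictly convex in $a$.
\item On $\Omega$ we have
\begin{equation}\label{key}
F+2(1+4a)T\le6\pi M\sqrt{1+4a}.
\end{equation}
\item As $(a,c)$ tends to a point of $\Sigma$, $T\to+\infty$ and $F\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h=(\cos\phi-c)/\sqrt D$. Then
\[
\partial_ch=-\frac{2-a(\cos\phi+3c)}{2D^{3/2}}<0,
\]
because $a(\cos\phi+3c)\le a(1+3c)<1$. The integrand of $F$ is $m_+h$ where $h>0$ and $m_-h$ where $h\le0$. So it is non-increasing in $c$, and strictly decreasing where $h<0$. For $c>-1$, we have $h<0$ near $\phi=\pi$.

(2) $D$ is affine in $a$, $\mu$ does not depend on $a$, and $x\mapsto x^{-1/2}$ is strictly convex.

(3) We have
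\[
6D-\bigl[6a(\cos\phi-c)+2+4a\bigr]=4\bigl[1-a(1+3c)\bigr]>0.
\]
Multiply by $\mu/\sqrt D$, integrate, and use $D\le1+4a$.

(4) At a point of $\Sigma$ we have $D=a(1+\cos\phi)$, so $D^{-1/2}$ is not integrable at $\phi=\pi$. Also $c>-\frac13$, so $\mu=m_-\ge1$ on $(\frac{2\pi}3,\pi)$ at all nearby points. Fatou's lemma gives $T\to\infty$, and then \eqref{key} gives $F\to-\infty$.
\end{proof}

We now show that the sector can always be narrowed at constant flux.

\begin{lemma}\label{narrow}
Let $(a_0,c_0)\in\Omega$ with $a_0>0$ and $T(a_0,c_0)>0$, and let $\Phi=F(a_0,c_0)$. The set $\{F=\Phi,\ a\ge a_0\}$ is the graph of a continuous function $c(a)$ on $[a_0,\infty)$. We have $|c(a)|<1$ for $a>a_0$, and $T(a,c(a))\to0$ as $a\to\infty$. In particular, if $T(a_0,c_0)>\alpha$, then $\Phi\in S$.
\end{lemma}

\begin{proof}
On the edges $c=\mp1$ of $\Omega$,
\begin{equation}\label{edge}
F(a,\mp1)=\pm6m_\pm\int_0^\pi\frac{a(1\pm\cos\phi)}{\sqrt{1+a(\cos\phi\pm3)}}\,d\phi,
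\end{equation}
and both integrands are strictly increasing in $a$.

Fix $a>a_0$. If $m_+\ge1$, then $F(a,-1)>F(a_0,-1)\ge\Phi$. If $m_+=0$, then $T(a_0,c_0)>0$ forces $c_0>-1$, and $F(a,-1)=0>\Phi$. Now let $c$ increase from $-1$. If $a<\frac14$, we reach the edge $c=1$, where $F(a,1)<F(a_0,1)\le\Phi$. If $a\ge\frac14$, we reach $\Sigma$, where $F\to-\infty$. By Lemma \ref{basic}(1), there is exactly one $c(a)$ with $F(a,c(a))=\Phi$, and $|c(a)|<1$.

The graph of $c(\cdot)$ cannot accumulate on $\Sigma$, so it is closed, and the bounded function $c(\cdot)$ is continuous. By \eqref{key}, $T(a,c(a))\to0$ as $a\to\infty$. The last assertion follows from the intermediate value theorem and Lemma \ref{param}.
\end{proof}

It remains to produce each smaller flux in a wider sector.

\begin{lemma}\label{wide}
Assume \eqref{H}. If $\Phi_0\in S$ and $\Phi<\Phi_0$, then $F=\Phi$ and $T>\alpha$ at some point of $\Omega$ with $a>0$.
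\end{lemma}

\begin{proof}
Let $(a_0,c_0)$ be the point given by Lemma \ref{param} for $\Phi_0$. It suffices to find a path in $\Omega\cap\{a>0\}$ that starts at $(a_0,c_0)$, has $T>\alpha$ after its initial point, and along which $F\to-\infty$. Since $T(\cdot,c_0)$ is strictly convex and $T(a_0,c_0)=\alpha$, one of two cases occurs.

\textbf{Case 1.} $T(a,c_0)>\alpha$ for all admissible $a>a_0$. Let $a$ increase. Either we reach $\Sigma$, or $a\to\infty$. In both cases $F\to-\infty$, by Lemma \ref{basic}(4) or by \eqref{key}.

\textbf{Case 2.} $T(a,c_0)>\alpha$ for $0\le a<a_0$. If $c\ge\frac13$, then $D$ decreases with $a$, so $T$ increases with $a$. Hence $c_0<\frac13$. For $c\in[c_0,\frac13]$ we have
\[
T(0,c)=\tfrac12\bigl(m_-\pi+(m_+-m_-)\arccos c\bigr)>\alpha.
\]
Indeed, if $m_+\le m_-$, then $T(0,c)\ge T(0,c_0)>\alpha$. If $m_+>m_-$, then $T(0,c)>\frac{m_-\pi}2\ge\alpha$ by \eqref{H}. Choose $\varepsilon\in(0,a_0)$ so small that the segment $\{\varepsilon\}\times[c_0,\frac13]$ lies in $\Omega$ and has $T>\alpha$. The polygonal path
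\[
(a_0,c_0)\ \to\ (\varepsilon,c_0)\ \to\ (\varepsilon,\tfrac13)\ \to\ (\tfrac12,\tfrac13)\in\Sigma
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Near $\Sigma$ we have $T>\alpha$, so $S\ne\emptyset$ by Lemma \ref{narrow}. If $\Phi\in S$, then \eqref{key} with $\rho=\sqrt{1+4a}$ gives
\[
\Phi\le6\pi M\rho-2\alpha\rho^2\le\frac{9\pi^2M^2}{2\alpha}.
\]
Under \eqref{H}, Lemmas \ref{wide} and \ref{narrow} show that every $\Phi<\sup S$ lies in $S$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Maximum fluxes, uniqueness and non-uniqueness}\label{sec:max}

In this section we prove Theorem \ref{second}. As $s$ increases through $(-\frac12,\infty)$, the function $T_0(s,0)$ of \eqref{T0} decreases strictly from $\infty$ to $0$, and $F_0(s,0)$ increases strictly. Hence
\[
\Lambda\bigl(T_0(s,0)\bigr)=F_0(s,0)
\]
defines a strictly decreasing function with $\Lambda(\frac\pi2)=0$. For $\alpha\ne\frac\pi2$, $\Lambda(\alpha)$ is the flux of the single arch with $f'(\pm\alpha)=0$.

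As $s\to0$, we have $T_0(s,0)=\frac\pi2-\frac{3\pi}8s+O(s^2)$ and $F_0(s,0)=3\pi s+O(s^2)$. As $s\to\infty$,
\[
T_0(s,0)F_0(s,0)\to3\int_0^1\frac{dt}{\sqrt{t-t^3}}\int_0^1\frac{t\,dt}{\sqrt{t-t^3}}
=\tfrac34B(\tfrac14,\tfrac12)B(\tfrac34,\tfrac12)=3\pi,
\]
where $B$ is the beta function. This gives the two asymptotic formulas for $\Lambda$.

The substitution $t=\frac12(1\pm\cos\phi)$ shows that
\begin{equation}\label{edge2}
T(a,\mp1)=m_\pm T_0(\pm2a,0),\qquad F(a,\mp1)=m_\pm F_0(\pm2a,0).
\end{equation}
On the edge $c=1$, $a>0$, we have $T>\frac{m_-\pi}2$, and $F$ takes every negative value. So Lemma \ref{narrow} gives
\begin{equation}\label{neg}
(-\infty,0)\subset S\qquad\text{if }\alpha\le\tfrac{m_-\pi}2.
\end{equation}

\subsection{Pure outflows and pure inflows}
Take two distinct solutions with the same $\alpha$, both pure outflows or both pure inflows. Let $(s_i,k_i)$, $R_i$ and $\Phi_i$ be their data. Since $T_0$ is strictly decreasing in $k$, we may assume that $s_1<s_2$. The difference $R_2-R_1$ is strictly increasing in $t$. As the angles agree, it changes sign at some $t_0\in(0,1)$. In particular $k_2<k_1$.

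For outflows, it follows as in \cite[Section 3]{BGLWX} that $R_2/s_2^2<R_1/s_1^2$, so $\Phi_1<\Phi_2$. For inflows, we use the equality of the angles again to write
\[
\frac{\Phi_2}{6s_2}-\frac{\Phi_1}{6s_1}=\int_0^1\frac{t-t_0}{\sqrt{1-t}}\bigl(R_2^{-1/2}-R_1^{-1/2}\bigr)\,dt<0.
\]
Since $|s_2|<|s_1|$, this gives $|\Phi_2|<|\Phi_1|$, so again $\Phi_1<\Phi_2$.

Thus the flux determines the solution, and a solution with $k=0$ has the largest flux. Hence $\Pm{1,0}=\Lambda$ for $\alpha<\frac\pi2$ and $\Pm{0,1}=\Lambda$ for $\alpha>\frac\pi2$. For $\alpha\le\frac\pi2$, \eqref{neg} gives $\Pm{0,1}=0$.

\subsection{Type $(m,m)$ flows}
Here $T$ and $F$ are proportional to $m$, so we may take $m=1$ after replacing $(\alpha,\Phi)$ by $(\frac\alpha m,\frac\Phi m)$. With $\lambda=1-3ac$, we have
\[
D=\lambda+a\cos\phi,\qquad T=\frac12\int_0^\pi\frac{d\phi}{\sqrt D},\qquad F=6\int_0^\pi\sqrt D\,d\phi-(8\lambda+4)T.
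\]
These formulas make sense for all $\lambda>a\ge0$. As $\lambda$ runs from $a$ to $\infty$, $T$ decreases from $\infty$ to $0$. So $T=\alpha$ defines a smooth function $\lambda(a)$. For $a>0$ and $j>0$, we have $\int_0^\pi D^{-j}\cos\phi\,d\phi<0$. Therefore, along this curve,
\[
\lambda'=-\frac{\int_0^\pi D^{-3/2}\cos\phi\,d\phi}{\int_0^\pi D^{-3/2}\,d\phi}\in(0,1),\qquad
\frac{dF}{da}=-2\alpha\lambda'+3\int_0^\pi\frac{\cos\phi}{\sqrt D}\,d\phi<0.
\]
This recovers the monotonicity of the flux of periodic profiles, known from \cite[Appendix A]{GW}.

Solutions of type $(1,1)$ correspond to $|c|<1$, that is, to $3a-|\lambda(a)-1|>0$. The left side increases strictly to $\infty$ and is non-positive at $a=0$. So the condition reads $a>a_*$, where $a_*\ge0$ is its zero. If $a_*>0$, then $c=\pm1$ at $a_*$, and $F=\Lambda(\alpha)$ there by \eqref{edge2}. If $a_*=0$, then $\lambda=1$, $\alpha=\frac\pi2$, and again $F=0=\Lambda(\alpha)$. Hence $\Pm{1,1}=\Lambda$, and the flux determines $(a,c)$. This pair determines $f$ up to the sign of its first arch, and the two choices are mirror images. Parts (1) and (2) of Theorem \ref{second} are proved.

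\subsection{Type $(m+1,m)$ flows}
By \eqref{edge2}, $T(a,-1)$ decreases from $\frac{(m+1)\pi}2>\alpha$ to $0$. Let $T(a_*,-1)=\alpha$. By Lemma \ref{narrow}, $F(a,-1)\in S$ for $0<a<a_*$. Letting $a\to a_*$, we obtain
\[
\Pm{m+1,m}(\alpha)\ge(m+1)\Lambda\bigl(\tfrac\alpha{m+1}\bigr)=\Pm{m+1,m+1}(\alpha)>0.
\]
This gives the last two inequalities in Part (3).

\subsection{Type $(m,m+1)$ flows}
We follow the plan of \cite[Section 6.1]{BGLWX}. A solution consists of one negative arch and $m$ full periods, of a length $2\beta$ with $\frac\alpha{m+1}<\beta<\alpha$. Its flux is less than $m\Lambda(\beta)<m\Lambda(\frac\alpha{m+1})$. This is the second inequality in Part (3).

If $\alpha>\frac{m\pi}2$, then $m=1$, and $\Pm{1,1}<0\le\Pm{1,2}$ by \eqref{neg}. Now let $\alpha\le\frac{m\pi}2$, and choose $a_*\ge0$ with $T(a_*,-1)=\alpha$. Then $F(a_*,-1)=\Pm{m,m}(\alpha)$. Consider the point
\[
(a,c)=(a_*+\varepsilon^{3/2},-\cos\varepsilon),\qquad\varepsilon>0\text{ small}.
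\]
There $c+1=O(\varepsilon^2)$, and $\mu$ is $m$ plus the indicator function of $[\pi-\varepsilon,\pi]$. The constant $m$ contributes smooth functions of $(a,c)$ to \eqref{TF}, so
\begin{align*}
T&\ge\alpha+\frac{\varepsilon}{2\sqrt{1+4a}}-O(\varepsilon^{3/2}),\\
F&=F(a_*,-1)+\varepsilon^{3/2}\,\partial_aF(a_*,-1)+O(\varepsilon^2).
\end{align*}
By \eqref{edge}, $\partial_aF(a_*,-1)>0$. For small $\varepsilon$ we thus have $T>\alpha$ and $F>\Pm{m,m}(\alpha)$. Lemma \ref{narrow} gives the first inequality in Part (3).

Finally, let $\Phi$ be as in Part (4). There is $a_1>a_*$ with $F(a_1,-1)=\Phi$, and $0<T(a_1,-1)<\alpha$. Lemma \ref{wide} gives a point $(a_2,c_2)$ with $F=\Phi$ and $T>\alpha$. Since $F(a_2,-1)\ge\Phi$, we have $a_2\ge a_1$. So this point lies on the graph of Lemma \ref{narrow} that starts at $(a_1,-1)$. Along the graph, $T$ starts below $\alpha$, rises above $\alpha$, and tends to $0$. Hence $T=\alpha$ for two values $a>a_1$. The two solutions are different, because $\max f-\min f=12a$. This completes the proof of Theorem \ref{second}.

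\section{Type $(2,1)$ flows in wide sectors}\label{sec:21}

For the type $(2,1)$, put $\psi=\arccos c$. Then
\[
L:=\int_0^\pi\mu\,d\phi=\pi+\psi,\qquad\int_0^\pi\mu\cos\phi\,d\phi=\sin\psi.
\]

\begin{proof}[Proof of Theorem \ref{third}]
(i) Let $\alpha\le2.31$. We have $\partial_aT(0,c)=\frac14(3cL-\sin\psi)$. This is positive for $c\ge\frac1{12}$, since $L\ge\pi$ always and $L>4$ when $c\le\frac13$. By convexity, $T$ increases with $a$ when $c\ge\frac1{12}$. For $c\le\frac1{12}$,
\[
T(0,c)\ge\tfrac12\bigl(\pi+\arccos\tfrac1{12}\bigr)>2.31\ge\alpha.
\]
So Case 2 of Lemma \ref{wide} goes through with $\frac1{12}$ in place of $\frac13$, and the path ends at $(\frac45,\frac1{12})\in\Sigma$. Condition \eqref{H} was used nowhere else in the proof of Proposition \ref{prop}.

(ii) By Theorem \ref{second}, $\Pm{2,1}(\alpha)>0$ for every $\alpha<\pi$. It is therefore enough to show that $a>0$ and $F(a,c)=0$ imply $T(a,c)<3$.

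Suppose first that $c\le-\frac12$. Then $\max D\le5\min D$. The positive part of $\mu(\cos\phi-c)$ has integral at least $2$, and its negative part has integral at most $\frac\pi6$. Since $2>\sqrt5\,\frac\pi6$, this gives $F>0$. Hence $c>-\frac12$, that is, $\psi<\frac{2\pi}3$.

Since $D=1-2ac+a(\cos\phi-c)$ and $F=0$, we have
\[
2(1-2ac)T=\int_0^\pi\mu\sqrt D\,d\phi.
\]
By the Cauchy--Schwarz inequality and $a<1-3ac$,
\[
4(1-2ac)^2T^2\le L\int_0^\pi\mu D\,d\phi\le(1-3ac)\,L\,(L+\sin\psi).
\]
Now $9(1-2ac)^2-8(1-3ac)=(1-6ac)^2\ge0$, and $L(L+\sin\psi)$ increases with $\psi$. Therefore
\[
4T^2\le\frac98\cdot\frac{5\pi}3\Bigl(\frac{5\pi}3+\frac{\sqrt3}2\Bigr)=35.94\ldots<36.
\]
So for $3\le\alpha<\pi$ there is no SS solution of type $(2,1)$ with zero flux, although $0<\Pm{2,1}(\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLWX} J. Bang, C. Gui, H. Liu, Y. Wang, and C. Xie, Self-similar solutions to the steady Navier--Stokes equations in a two-dimensional sector, arXiv:2412.07283.

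\bibitem{Fraenkel} L. E. Fraenkel, Laminar flow in symmetrical channels with slightly curved walls. I. On the Jeffery--Hamel solutions for flow between plane walls, \emph{Proc. Roy. Soc. London Ser. A} 267 (1962), 119--138.

\bibitem{GPS} G. P. Galdi, M. Padula, and V. A. Solonnikov, Existence, uniqueness and asymptotic behaviour of solutions of steady-state Navier--Stokes equations in a plane aperture domain, \emph{Indiana Univ. Math. J.} 45 (1996), 961--995.

\bibitem{GW} J. Guillod and P. Wittwer, Generalized scale-invariant solutions to the two-dimensional stationary Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 47 (2015), 955--968.

\bibitem{GW2} J. Guillod and P. Wittwer, On the stationary Navier--Stokes equations in the half-plane, arXiv:1506.05657.

\bibitem{Hamel} G. Hamel, Spiralf\"ormige Bewegungen z\"aher Fl\"ussigkeiten, \emph{Jahresber. Deutsch. Math.-Verein.} 25 (1917), 34--60.

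\bibitem{Jeffery} G. B. Jeffery, The two-dimensional steady motion of a viscous fluid, \emph{Philos. Mag.} (6) 29 (1915), 455--465.

\bibitem{Kobayashi} T. Kobayashi, Jeffery--Hamel's flows in the plane, \emph{J. Math. Sci. Univ. Tokyo} 21 (2014), 61--77.

\bibitem{LiPan} Z. Li and X. Pan, A wall-law approximation for Jeffery--Hamel flows in rough wedges, arXiv:2608.26736.

\bibitem{Rosenhead} L. Rosenhead, The steady two-dimensional radial flow of viscous fluid between two inclined plane walls, \emph{Proc. Roy. Soc. London Ser. A} 175 (1940), 436--467.

\bibitem{Sverak} V. \v Sver\'ak, On Landau's solutions of the Navier--Stokes equations, \emph{J. Math. Sci. (N.Y.)} 179 (2011), 208--228.

\end{thebibliography}

\end{document}
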